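\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[margin=25mm]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\nc}{\newcommand}
\nc{\al}{\alpha}\nc{\be}{\beta}\nc{\ga}{\gamma}\nc{\de}{\delta}
\nc{\si}{\sigma}\nc{\ka}{\kappa}\nc{\ze}{\zeta}\nc{\lam}{\lambda}
\nc{\M}{\mathcal M}\nc{\cP}{\mathcal P}\nc{\PB}{\mathcal{PB}}
\nc{\J}{\mathcal J}\nc{\cS}{\mathcal S}\nc{\E}{\mathcal E}\nc{\cU}{\mathcal U}
\nc{\sC}{\mathscr C}\nc{\bb}{\mathbf b}
\nc{\ol}{\overline}\nc{\ul}{\underline}\nc{\wh}{\widehat}
\nc{\sub}{\subseteq}\nc{\sm}{\setminus}
\nc{\pfitem}[1]{\medskip\noindent #1}
\nc{\pfcase}[1]{\medskip\noindent{\it #1.}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Cong}{Cong}
\DeclareMathOperator{\Eq}{Eq}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
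\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newenvironment{thmenum}{\begin{enumerate}[label=\textup{(\roman*)},leftmargin=9mm]}{\end{enumerate}}

\begin{document}

\title{Congruences on ideals of infinite partition\\ and partial Brauer monoids and categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the congruences on every ideal of the partition monoid $\cP_X$ and of the partial Brauer monoid $\PB_X$ over an infinite set $X$, solving a problem of East and Ru\v{s}kuc. The classification holds in the corresponding categories, with objects of arbitrary cardinality. It contains the known theorems for the whole monoids and for categories of finite sets, and its proof uses neither. Every proper ideal of $\cP_X$ or $\PB_X$ has $2^{2^{|X|}}$ congruences, of which at most $|X|$ extend to the monoid, and its congruence lattice satisfies no non-trivial identity. We also determine the congruences on the infinite dual symmetric inverse monoids and on all their ideals.

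\emph{Keywords}: Diagram monoids; Partition categories; Partial Brauer monoids; Block bijections; Ideals; Congruences.

MSC: 20M20, 20M12, 08A30, 20M50.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sect:intro}

Multiplication of set partitions by stacking their diagrams first appeared in invariant theory and statistical mechanics, where it gives rise to the Brauer and partition algebras \cite{Brauer,Martin}. The operation makes sense for diagrams of any size, finite or infinite. With both rows indexed by a fixed set $X$ one obtains the partition monoid $\cP_X$, and the diagrams whose blocks have at most two points form the partial Brauer monoid $\PB_X$. Letting the rows vary produces the partition and partial Brauer categories.

The study of the quotients of such structures follows a pattern set by transformation monoids. Mal'cev \cite{Malcev} found the congruences on the monoid of all self-maps of a set (see also \cite[Section 10.8]{CP}), and Liber \cite{Liber} did the same for partial bijections. An ideal is itself a semigroup, and may in principle have more congruences than it inherits. Klimov \cite{Klimov} proved that this does not happen for full transformation monoids, except in the minimal ideal.

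For finite diagram monoids the congruences were determined by East, Mitchell, Ru\v{s}kuc and Torpey \cite{EMRT}. East and Ru\v{s}kuc then extended this work in two directions that concern us here. In \cite{ER22} they classified the congruences on $\cP_X$ and $\PB_X$ for infinite $X$, and showed that these form a distributive, well quasi-ordered lattice. In the memoir \cite{ER23} they classified the congruences on all ideals of many categories, including the partition and partial Brauer categories whose objects are finite sets. Neither work covers the proper ideals of infinite $\cP_X$ and $\PB_X$. The problem of describing their congruences is posed in \cite[Subsection 12.4]{ER22}, together with the question of whether all of them are inherited from the monoid. It is also explained there why Klimov's method does not apply. To our knowledge the problem has remained open.

We solve it here, as part of a single theorem that allows any ideal and any set of objects. The paper is in two parts.
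\begin{itemize}
\item Part \ref{part:I} contains the classification, which is stated as Theorem \ref{thm:main} and proved in Sections \ref{sect:stage1}--\ref{sect:tech}. Besides partitions and partial Brauer diagrams, it covers a chain of intermediate categories, such as that of partitions with countable blocks.
\item Part \ref{part:II} deals with the lattice of congruences. We describe its order and operations (Theorem \ref{thm:order}), identify the congruences that extend (Theorem \ref{thm:extend}), and examine distributivity, well quasi-orderedness and the dependence on $X$ (Theorems \ref{thm:dichotomy} and \ref{thm:iso}). Finally, Theorem \ref{thm:J} classifies the congruences on all ideals of categories of block bijections. This includes the infinite dual symmetric inverse monoid, another case proposed in \cite[Subsection 12.3]{ER22}.
\end{itemize}

The answer to the inheritance question is negative for every proper ideal. The reason is that a partition of small rank can detect only a small part of the difference between two kernels. Once a congruence identifies all kernels that are close together, it is free to identify distant kernels in any manner whatsoever. The classification shows that this freedom is the only source of new congruences.

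We take from \cite{ER22} the distance between partitions and the parameters $\eta$, $N$ and $\Psi$, whose origins lie in Mal'cev's work; further debts are recorded where they occur. The proof is nevertheless independent of the earlier classifications. It rests on a lemma that extracts a standard configuration from any two distant partitions (Lemma \ref{lem:witness}), and on the observation that infinitely many spare transversals allow points to be moved between the two rows. In particular, we obtain a short new proof of the main theorem of \cite{ER22}.

\section{Preliminaries}\label{sect:prelim}

\subsection{Cardinals and distances}

The ambient set theory is ZFC. Intervals such as $[\eta,\xi)$ consist of cardinals, and $\xi^+$ is the successor of $\xi$. A cardinal also serves as a set of that size. A \emph{threshold} is a cardinal that is either $1$ or infinite. With each cardinal $\xi\geq1$ we associate the threshold
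\[
\xi^\circ=\begin{cases}1&\text{if $\xi\leq2$,}\\ \max(\xi,\aleph_0)&\text{if $\xi\geq3$.}\end{cases}
\]
Partitions are regarded as sets of blocks. The \emph{distance} between partitions $P,Q$ of the same set is
\[
d(P,Q)=|P\sm Q|+|Q\sm P|.
\]
For a threshold $\ze$ we write $P\sim_\ze Q$ if $d(P,Q)<\ze$. By the triangle inequality, $\sim_\ze$ is an equivalence. Note that $\sim_1$ is equality.

\subsection{Partition categories}

For sets $A$ and $B$, possibly empty, let $\cP_{A,B}$ be the set of partitions of $A\cup B'$, where $B'$ is a copy of $B$ disjoint from $A$. The points of $A$ are \emph{upper} and those of $B'$ are \emph{lower}. A partition is understood to determine its sets $A$ and $B$, and two members of the same $\cP_{A,B}$ are \emph{parallel}. A block meeting both rows is a \emph{transversal}, and $\rank(\al)$ is the number of transversals of $\al$.

To multiply $\al\in\cP_{A,B}$ by $\be\in\cP_{B,C}$, identify the lower row of $\al$ with the upper row of $\be$, and join two points whenever they share a block of $\al$ or of $\be$. The components of this \emph{product graph} induce the partition $\al\be$ of $A\cup C'$. This product is associative, and its rank is at most that of either factor. Exchanging the rows gives an involution $\al\mapsto\al^*$ with $(\al\be)^*=\be^*\al^*$. Placing disjoint copies of $\al$ and $\be$ side by side gives $\al\oplus\be$, and $(\al\oplus\be)(\ga\oplus\de)=\al\ga\oplus\be\de$ when the right side is defined.

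Throughout the paper, $\bb$ is either $3$ or an uncountable regular cardinal, and
\[
\M_{A,B}=\{\al\in\cP_{A,B}:\text{every block of $\al$ has size less than $\bb$}\}.
\]
These sets form a category $\M$. For $\bb=3$ it is the partial Brauer category $\PB$. In the other cases, closure under products holds because a graph with all degrees less than $\bb$ has all components of size less than $\bb$. Unless we say otherwise, partitions belong to $\M$.

We write $1_A$ for the identity of the monoid $\M_A=\M_{A,A}$, and $0_{A,B}$ for the partition into singletons, with $0_A=0_{A,A}$. A permutation $\pi$ in the symmetric group $\cS_A$ is identified with the partition having blocks $\{a,(a\pi)'\}$.

Let $K_A=\M_{A,\varnothing}$; this is the set of partitions of $A$ into blocks of size less than $\bb$. The \emph{kernel} $\ol\al\in K_A$ and \emph{cokernel} $\ul\al\in K_B$ of $\al\in\M_{A,B}$ are the partitions induced on its two rows. Thus
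\[
\ol\al=\al\,0_{B,\varnothing},\qquad \ul\al=\ol{\al^*},\qquad \ol{\al\be}=\al\ol\be,\qquad \ul{\al\be}=\be^*\ul\al.
\]
The partition of rank $0$ with kernel $P$ and cokernel $Q$ is $PQ^*$. We put $\wh\al=\ol\al\,\ul\al^*$.

A \emph{translate} of an unordered pair $\{\al,\be\}$ of parallel partitions is a pair $\{\ga\al\de,\ga\be\de\}$, with $\ga,\de$ in $\M$. A translate of a translate is a translate. Relabelling the rows yields a translate. So does \emph{restricting} both partitions to a subset $U\cup V'$ of $A\cup B'$: take $\ga=1_U\oplus0_{\varnothing,A\sm U}$ and $\de=1_V\oplus0_{B\sm V,\varnothing}$.

\begin{lemma}\label{lem:basic}
Let $\al\in\M_{A,B}$ have rank $\ka$.
\begin{thmenum}
\item For each $\chi\leq\ka$ there are $\ga,\de$ with $\ga\al\de=1_\chi$.
\item There are $\ga\in\M_{A,\ka}$ and $\de\in\M_{\ka,B}$ with $\al=\ga1_\ka\de$ and $\wh\al=\ga0_\ka\de$.
\end{thmenum}
\end{lemma}

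\begin{proof}
For (i), restrict to one upper and one lower point from each of $\chi$ transversals, and relabel. For (ii), list the transversals as $A_i\cup B_i'$ ($i\in\ka$). Let $\ga$ consist of the blocks $A_i\cup\{i'\}$ and the upper non-transversals of $\al$, and define $\de$ dually.
\end{proof}

\subsection{Ideals and congruences}

Fix a non-empty set $\sC$ of sets, called \emph{objects}, and let $\M(\sC)$ be the union of the $\M_{A,B}$ over $A,B\in\sC$. If $\bb$ is large enough, this is the full partition category $\cP(\sC)$. So for $\sC=\{X\}$ our setting includes both $\cP_X$ and $\PB_X$.

Let $h$ be the least cardinal greater than the size of every object. By Lemma \ref{lem:basic}, the non-empty ideals of $\M(\sC)$ are
\[
I_\xi=\{\al\in\M(\sC):\rank(\al)<\xi\}\qquad\text{for }\xi\in[1,h].
\]
For $\ka<h$ the set $D_\ka$ of elements of rank $\ka$ is non-empty.

A \emph{congruence} on $I_\xi$ is an equivalence that relates only parallel elements, and is preserved by left and right multiplication by elements of $I_\xi$ whenever the products are defined. For one object this is the usual notion for semigroups. The congruences form a lattice $\Cong(I_\xi)$, whose least element is the diagonal $\Delta$.

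\part{The classification}\label{part:I}

\section{The main theorem}\label{sect:statement}

\subsection{Statement}

A congruence will be assembled from a relation on a smaller ideal $I_\eta$ and a relation on the remaining ranks. We introduce these in turn.

A \emph{kernel equivalence} is a family $\lam=(\lam_A)_{A\in\sC}$, where $\lam_A$ is an equivalence on $K_A$. Kernel equivalences are ordered by inclusion, and the greatest is denoted $\nabla$. Each $\sim_\ze$ defines one, and we call these \emph{standard}. Let
\[
\E_\xi=\{\lam:\lam\text{ is standard}\}\cup\{\lam:\lam\text{ contains }{\sim_{\xi^\circ}}\}.
\]
For kernel equivalences $\lam,\rho$ and for $\eta\in[1,h]$, put
\[
\Lambda^\eta_{\lam,\rho}=\{(\al,\be)\in I_\eta\times I_\eta:\al,\be\text{ are parallel},\ \ol\al\mathrel\lam\ol\be,\ \ul\al\mathrel\rho\ul\be\}.
\]

Next let $n\in[1,h)$ be finite and $N\unlhd\cS_n$. The relation $\nu_N$ consists of the parallel pairs $(\al,\be)$ in $D_n$ such that $\al$ and $\be$ have the same non-transversals, and have transversals $A_i\cup B_i'$ and $A_i\cup B_{i\pi}'$ respectively, with $\pi\in N$. Re-indexing the transversals conjugates $\pi$, so $\nu_N$ is a well-defined equivalence on $D_n$. Equivalently,
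\begin{equation}\label{eq:nu}
\nu_N=\{(\ga\de,\ga\pi\de):\pi\in N,\ \ga\in\M_{A,n}\text{ and }\de\in\M_{n,B}\text{ of rank }n,\ A,B\in\sC\}.
\end{equation}

Finally let $\aleph_0\leq\eta<\xi\leq h$. As in \cite{ER22}, an order-reversing map $\Psi\colon[\eta,\xi)\to\{1\}\cup[\aleph_0,\eta]$ is called a \emph{reversal}. It defines the equivalence
\[
\mu_\Psi=\bigcup_{\ka\in[\eta,\xi)}\{(\al,\be)\in D_\ka\times D_\ka:\al,\be\text{ are parallel},\ d(\al,\be)<\Psi(\ka)\}
\]
on $I_\xi\sm I_\eta$.

\begin{thm}\label{thm:main}
Let $\sC$ be any non-empty set of sets, and let $I_\xi$ be any ideal of $\M(\sC)$. The congruences on $I_\xi$ are exactly the following relations, where in each case $\lam$ and $\rho$ are members of $\E_\xi$ containing $\sim_{\eta^\circ}$:
\begin{enumerate}[label=\textup{(CT\arabic*)},leftmargin=14mm]
\item $\Lambda^\eta_{\lam,\rho}\cup\nu_N\cup\Delta$, where $\eta=n$ is finite, $1\leq n<\xi$ and $N\unlhd\cS_n$;
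\item $\Lambda^\eta_{\lam,\rho}\cup\mu_\Psi$, where $\aleph_0\leq\eta<\xi$ and $\Psi$ is a reversal with domain $[\eta,\xi)$;
\item $\Lambda^\eta_{\lam,\rho}$, where $\eta=\xi$.
\end{enumerate}
\end{thm}

Theorem \ref{thm:order} will show that different parameters give different congruences. Some special cases may help to place the result.
\begin{itemize}
\item Let $\sC=\{X\}$ with $X$ infinite, and $\xi=|X|^+$. Then ${\sim_{\xi^\circ}}=\nabla$, so $\lam={\sim_{\ze_1}}$ and $\rho={\sim_{\ze_2}}$ for some thresholds $\ze_1,\ze_2$, and (CT3) is the universal congruence. For $\cP_X$ and $\PB_X$ this is \cite[Theorem 3.1]{ER22}, where $\Psi$ is encoded by its finitely many values and jumps.
\item If all objects are finite and $\xi\geq3$, then $\E_\xi=\{{\sim_1},\nabla\}$. Categories with finite objects are treated in \cite[Section 6]{ER23}.
\item In the semigroup of finite-rank elements of infinite $\cP_X$, we may let $\lam$ have just two classes: the kernels with finitely many blocks, and all the others. Any other grouping of the $\sim_{\aleph_0}$-classes is equally permissible.
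\end{itemize}

\subsection{Outline of the proof}

Section \ref{sect:stage1} checks that the listed relations are congruences. In Section \ref{sect:stage2} we start from an arbitrary congruence, define $\eta$, and determine the congruence first below rank $\eta$ and then from rank $\eta$ upwards. That argument uses three lemmas about translates, which make no mention of congruences and are proved in Section \ref{sect:tech}.

\section{First stage: the listed relations are congruences}\label{sect:stage1}

\subsection{Estimates for the distance}

The following estimates are variants of those in \cite[Section 4]{ER22}.

\begin{lemma}\label{lem:ineq}
Let $\al,\be\in\M_{A,B}$.
\begin{thmenum}
\item We have $d(\ga\al\de,\ga\be\de)\leq d(\al,\be)$ whenever the products are defined. In particular, $d(\ol\al,\ol\be)$ and $d(\ul\al,\ul\be)$ are at most $d(\al,\be)$.
\item If $\rank(\al)<\eta$, then $\al P\sim_{\eta^\circ}\ol\al$ for every $P\in K_B$.
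\item If $d(\al,\be)<\ze\leq\ka=\rank(\al)$ for a threshold $\ze$, then $\rank(\be)=\ka$, and $\al,\be$ have exactly $\ka$ common transversals.
\end{thmenum}
\end{lemma}

\begin{proof}
(i) A component of the product graph of $\al$ and $\de$ that contains no block of $\al\sm\be$ is also a component of the product graph of $\be$ and $\de$. Hence $|\al\de\sm\be\de|\leq|\al\sm\be|$. The assertion follows by symmetry and duality.

\pfitem{(ii)} The partition $\al P$ arises from $\ol\al$ by merging upper parts of transversals. So $d(\al P,\ol\al)\leq2\rank(\al)$, and $\al P=\ol\al$ if $\rank(\al)\leq1$.

\pfitem{(iii)} If $\ze=1$ then $\al=\be$. Otherwise $\ka$ is infinite, and the two sets of transversals differ in fewer than $\ka$ members.
\end{proof}

\subsection{Compatibility}

\begin{prop}\label{prop:stage1}
Each relation listed in Theorem \ref{thm:main} is a congruence on $I_\xi$.
\end{prop}

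\begin{proof}
Let $\si$ be such a relation, and write $\Lambda=\Lambda^\eta_{\lam,\rho}$. It is an equivalence, being a union of equivalences on disjoint sets that cover $I_\xi$. The involution preserves the list, exchanging $\lam$ and $\rho$. It therefore suffices to take $(\al,\be)\in\si$ with $\al\neq\be$, and $\theta\in I_\xi$ with $\al\theta$ defined, and to show that $(\al\theta,\be\theta)\in\si$.

\pfcase{Case 1} Suppose $(\al,\be)\in\Lambda$. The products lie in $I_\eta$. By Lemma \ref{lem:ineq}(ii),
\[
\al\ol\theta\sim_{\eta^\circ}\ol\al\mathrel\lam\ol\be\sim_{\eta^\circ}\be\ol\theta,
\]
so their kernels are $\lam$-related. Their cokernels are $\theta^*\ul\al$ and $\theta^*\ul\be$. These are $\rho$-related by Lemma \ref{lem:ineq}(i) if $\rho$ is standard, and by Lemma \ref{lem:ineq}(ii) if $\rho$ contains $\sim_{\xi^\circ}$, since $\rank(\theta^*)<\xi$.

\pfcase{Case 2} Suppose $(\al,\be)=(\ga\de,\ga\pi\de)\in\nu_N$, as in \eqref{eq:nu}, and put $\de_1=\de\theta$. If $\de_1$ has rank $n$, the products are $\nu_N$-related. Otherwise they lie in $I_n$, and have kernels $\ga\ol{\de_1}$ and $\ga\pi\ol{\de_1}$. Now $\ol{\de_1}\sim_{n^\circ}\pi\ol{\de_1}$: partitions of an $n$-set are at finite distance, and for $n\leq2$ each is fixed by $\cS_n$. By Lemma \ref{lem:ineq}(i) the kernels are $\sim_{n^\circ}$-related. Dually so are the cokernels, and the products are $\Lambda$-related.

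\pfcase{Case 3} Suppose $(\al,\be)\in\mu_\Psi$, with common rank $\ka$. Then $d(\al\theta,\be\theta)<\Psi(\ka)\leq\eta$. If both products lie in $I_\eta$, they are $\Lambda$-related by Lemma \ref{lem:ineq}(i). Otherwise they have a common rank $\ka'\in[\eta,\ka]$ by Lemma \ref{lem:ineq}(iii), and are $\mu_\Psi$-related because $\Psi(\ka)\leq\Psi(\ka')$.
\end{proof}

\section{Second stage: there are no other congruences}\label{sect:stage2}

In this section $\si$ is a fixed congruence on $I_\xi$.

\subsection{Three lemmas on translates}

Call parallel partitions $\al,\be$ \emph{$\eta$-inseparable} if
\[
\rank(\ga\al\de)\geq\eta\iff\rank(\ga\be\de)\geq\eta
\]
for all $\ga,\de$ in $\M$ for which the products are defined. The first lemma says that such partitions are nearly equal. The second produces simple translates of a given pair, and the third recovers a given pair from a simple one.

\begin{lemma}[Separation]\label{lem:sep}
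Let $\al,\be\in\M(\sC)$ be distinct and $\eta$-inseparable, where $\rank(\al)\geq\eta\geq1$.
\begin{thmenum}
\item If $\eta=n$ is finite, then $(\al,\be)\in\nu_{\cS_n}$.
\item If $\eta$ is infinite, then $d(\al,\be)<\eta$.
\end{thmenum}
\end{lemma}

\begin{lemma}[Extraction]\label{lem:ext}
\leavevmode
\begin{thmenum}
\item Let $P,Q\in K_A$ be distinct, and let $W$ be a set with $|W|=2$ or $\aleph_0\leq|W|\leq d(P,Q)$. There is $Z\in K_W$, consisting either of one block or of singletons, such that $\{T,Z\}$ is a translate of $\{P,Q\}$ for every $T\in K_W$.
\item Let $\al,\be$ be parallel, with at least $\ka\geq\aleph_0$ common transversals, and let $\ze\leq\min(\ka,d(\al,\be))$ be a threshold. There is $z\in\M_\ze$ of rank at most $1$ such that $\{1_\ka\oplus\theta,1_\ka\oplus z\}$ is a translate of $\{\al,\be\}$ for every $\theta\in\M_\ze$.
\end{thmenum}
\end{lemma}

\begin{lemma}[Factorisation]\label{lem:fact}
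Let $\al,\be\in\M_{A,B}$ have exactly $\ka$ common transversals. Then $\{\al,\be\}$ is a translate of $\{1_\ka\oplus\al_2,1_\ka\oplus\be_2\}$ for some $\al_2,\be_2\in\M_{U,V}$ with $|U|,|V|\leq2\,d(\al,\be)^2$. If $B$ is empty, then $V$ may be taken to be empty.
\end{lemma}

\subsection{The rank at which collapse stops}\label{subsect:eta}

A set is \emph{small} if its cardinality is less than $\xi$; it need not be an object. For small $U,V$ and $\al,\be\in\M_{U,V}$, define
\[
\al\approx\be\iff(\ga\al\de,\ga\be\de)\in\si\text{ for all }A,B\in\sC,\ \ga\in\M_{A,U},\ \de\in\M_{V,B}.
\]
This is an equivalence, preserved by multiplication by partitions between small sets. Moreover,
\begin{equation}\label{eq:transfer}
(\al,\be)\in\si\ \Longrightarrow\ \ga\al\de\approx\ga\be\de\qquad\text{whenever both rows of $\ga\al\de$ are small.}
\end{equation}
Indeed, if $\ga_1,\de_1$ are multipliers as in the definition of $\approx$, then $\ga_1\ga$ and $\de\de_1$ factor through small sets, and so belong to $I_\xi$.

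Let $\eta$ be the least cardinal $\ka<\xi$ with $1_\ka\not\approx0_\ka$, or let $\eta=\xi$ if there is none. Since $1_\varnothing=0_\varnothing$, we have $\eta\geq1$.

\begin{lemma}\label{lem:eta}
\leavevmode
\begin{thmenum}
\item If $\al\in I_\eta$, then $(\al,\wh\al)\in\si$.
\item If $\eta<\xi$, then $\si$-related partitions are $\eta$-inseparable. In particular, $I_\eta$ is a union of $\si$-classes.
\end{thmenum}
\end{lemma}

\begin{proof}
Part (i) follows from Lemma \ref{lem:basic}(ii). If (ii) fails, Lemma \ref{lem:basic}(i) and \eqref{eq:transfer} give $1_\eta\approx\theta$ for some $\theta$ of rank less than $\eta$. By Lemma \ref{lem:basic}(ii), $\theta\approx\wh\theta$. But then
\[
0_\eta=1_\eta0_\eta1_\eta\approx\wh\theta\,0_\eta\wh\theta=\wh\theta\approx1_\eta,
\]
contrary to the choice of $\eta$.
\end{proof}

\subsection{The kernel equivalences: type (CT3)}

For $A\in\sC$ and $P,P_1\in K_A$, put $P\mathrel\lam P_1$ if $(PQ^*,P_1Q^*)\in\si$ for some $B\in\sC$ and $Q\in K_B$. Right multiplication by elements of rank $0$ shows that the condition then holds for all such $B$ and $Q$. So $\lam$ is a kernel equivalence. Define $\rho$ dually.

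\begin{lemma}\label{lem:lower}
The restriction of $\si$ to $I_\eta$ is $\Lambda^\eta_{\lam,\rho}$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:eta}(i) we need only consider parallel elements $PQ^*$ and $P_1Q_1^*$ of rank $0$. If they are $\si$-related, right multiplication by $QQ^*$ gives $P\mathrel\lam P_1$, and dually $Q\mathrel\rho Q_1$. Conversely, these two conditions make both elements $\si$-related to $P_1Q^*$.
\end{proof}

\begin{lemma}\label{lem:close}
Let $\ka\in[1,\xi]$. Suppose $K_\chi$ is a single $\approx$-class for every $\chi<\ka$ that is $2$ or infinite. Then $\lam$ contains $\sim_{\ka^\circ}$.
\end{lemma}

\begin{proof}
We may assume $\ka\geq3$. Let $A\in\sC$, and let $P,Q\in K_A$ have distance $\chi<\ka^\circ$. By the definition of $\approx$, we have $P\mathrel\lam Q$ whenever $\{P,Q\}$ is a translate of a $\approx$-related pair.

Suppose $P$ arises from $Q$ by merging two blocks $C_0,C_1$. Let $\ga$ consist of $C_0\cup\{0'\}$, $C_1\cup\{1'\}$ and the other blocks of $Q$. Then $\ga\in\M_{A,2}$, as $|C_i|+1\leq|C_0\cup C_1|<\bb$, and $\ga$ carries the two members of $K_2$ to $P$ and $Q$. Hence $P\mathrel\lam Q$. This settles every finite $\chi$, because $P$ and $Q$ then arise from their coarsest common refinement by finitely many such merges.

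If $\chi$ is infinite, then $\chi<\ka$. By Lemma \ref{lem:fact}, $\{P,Q\}$ is a translate of a pair from some $K_U$ with $|U|\leq\chi$. Up to relabelling, that pair is a restriction of a pair from $K_\chi$, so again $P\mathrel\lam Q$.
\end{proof}

\begin{lemma}\label{lem:range}
The relations $\lam$ and $\rho$ belong to $\E_\xi$ and contain $\sim_{\eta^\circ}$.
\end{lemma}

\begin{proof}
By duality we consider only $\lam$. If $\chi<\eta$ and $T\in K_\chi$, then $T=1_\chi T\approx0_\chi T=0_{\chi,\varnothing}$. So Lemma \ref{lem:close} applies with $\ka=\eta$, proving the second assertion.

Let $\ze$ be the least threshold with $\lam\sub{\sim_\ze}$. If $\ze=1$, then $\lam$ is standard. Otherwise $\lam$ relates two distinct partitions, and for each infinite $\chi<\ze$ it relates two partitions at distance at least $\chi$. By Lemma \ref{lem:ext}(i) and \eqref{eq:transfer}, Lemma \ref{lem:close} applies with $\ka=\min(\ze,\xi)$. If $\ka=\ze$ we obtain $\lam={\sim_\ze}$, and if $\ka=\xi$ we obtain $\lam\supseteq{\sim_{\xi^\circ}}$.
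\end{proof}

When $\eta=\xi$, Lemmas \ref{lem:lower} and \ref{lem:range} say that $\si$ has type (CT3). When $\eta<\xi$, it remains by Lemma \ref{lem:eta}(ii) to determine $\si$ on $I_\xi\sm I_\eta$.

\subsection{Collapse stopping at a finite rank: type (CT1)}

\begin{prop}\label{prop:CT1}
If $\eta=n<\xi$ is finite, then $\si$ has type \textup{(CT1)}.
\end{prop}

\begin{proof}
The set $N=\{\pi\in\cS_n:\pi\approx1_n\}$ is a normal subgroup, and $\nu_N\sub\si$ by \eqref{eq:nu}. Conversely, let $(\al,\be)\in\si$ with $\al\neq\be$ and $\rank(\al)\geq n$. By Lemmas \ref{lem:eta}(ii) and \ref{lem:sep}(i), we have $(\al,\be)=(\ga\de,\ga\pi\de)$ for some $\pi\in\cS_n$ and some $\ga,\de$ as in \eqref{eq:nu}. Since $\ga^*\ga=\de\de^*=1_n$, \eqref{eq:transfer} gives $1_n\approx\pi$. Thus $(\al,\be)\in\nu_N$.
\end{proof}

\subsection{Collapse stopping at an infinite rank: type (CT2)}

Suppose $\aleph_0\leq\eta<\xi$. For $\ka\in[\eta,\xi)$ and $\chi\leq\eta$, let $E(\ka,\chi)$ be the statement
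\[
1_\ka\oplus1_\chi\approx1_\ka\oplus0_\chi.
\]
These are the test pairs used in \cite[Subsection 6.1]{ER22}. By restriction, $E(\ka,\chi)$ remains true when either argument is decreased within its range. Also $E(\ka,0)$ is true, whereas $E(\ka,\eta)$ is false, since it would imply $1_\eta\approx0_\eta$. Finally, $E(\ka,1)$ implies $E(\ka,m)$ for each finite $m$, because $1_\ka\oplus0_m$ is a product of $m$ relabelled copies of $1_\ka\oplus0_1$, each $\approx$-related to the identity. Consequently
\[
\Psi(\ka)=\min\{\chi:E(\ka,\chi)\text{ is false}\}
\]
defines a reversal, and $E(\ka,\chi)$ holds exactly when $\chi<\Psi(\ka)$.

\begin{prop}\label{prop:CT2}
If $\aleph_0\leq\eta<\xi$, then $\si$ has type \textup{(CT2)}.
\end{prop}

\begin{proof}
Let $\al,\be\in I_\xi$ be distinct and parallel, with $\rank(\al)=\ka\geq\eta$.

Suppose $(\al,\be)\in\si$. By Lemmas \ref{lem:eta}(ii) and \ref{lem:sep}(ii), $d(\al,\be)<\eta$. So $\be$ has rank $\ka$, and there are $\ka$ common transversals. Put $\ze=1$ if $d(\al,\be)$ is finite, and $\ze=d(\al,\be)$ otherwise. Lemma \ref{lem:ext}(ii) and \eqref{eq:transfer} give
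\[
1_\ka\oplus1_\ze\approx1_\ka\oplus z\approx1_\ka\oplus0_\ze.
\]
Hence $\ze<\Psi(\ka)$. As $\Psi(\ka)$ is a threshold, $d(\al,\be)<\Psi(\ka)$, and so $(\al,\be)\in\mu_\Psi$.

Suppose conversely that $(\al,\be)\in\mu_\Psi$. Again there are $\ka$ common transversals, and Lemma \ref{lem:fact} provides $\al_2,\be_2\in\M_{U,V}$ with $|U|,|V|<\Psi(\ka)$. Using $E(\ka,|U|)$ and $E(\ka,|V|)$,
\[
1_\ka\oplus\al_2\approx(1_\ka\oplus0_U)(1_\ka\oplus\al_2)(1_\ka\oplus0_V)=1_\ka\oplus0_{U,V}.
\]
The same holds for $\be_2$. So $\{\al,\be\}$ is a translate of a $\approx$-related pair, and $(\al,\be)\in\si$.
\end{proof}

Theorem \ref{thm:main} is now reduced to Lemmas \ref{lem:sep}--\ref{lem:fact}.

\section{Proofs of the technical lemmas}\label{sect:tech}

\subsection{Witnesses}

We twice use an observation of Ore \cite[Chapter 13]{Ore}.

\begin{lemma}\label{lem:Ore}
The vertices of a graph without loops or isolated vertices can be divided into two parts so that every vertex has a neighbour in the other part.
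\end{lemma}

\begin{proof}
Take a maximal independent set and its complement.
\end{proof}

Let $P,Q$ be partitions of the same set. A \emph{witness} for $(P,Q)$ is a family of pairs of points $(x_i,y_i)_{i\in I}$ such that, for every $i$,
\begin{itemize}
\item $x_i$ and $y_i$ lie in the same block of $P$, and
\item the $Q$-block of $x_i$ contains none of the $y_j$, and no $x_j$ with $j\neq i$.
\end{itemize}
Its \emph{size} is $|I|$; the $y_i$ need not be distinct. No point of a witness lies in a common block of $P$ and $Q$. The $Q$-blocks of the $x_i$ are distinct, so $d(P,Q)\geq|I|$. A subfamily of a witness is a witness, and a witness survives restriction to any set containing its points.

\begin{lemma}\label{lem:witness}
If $\ze\leq d(P,Q)$ is a threshold, then $(P,Q)$ or $(Q,P)$ has a witness of size $\ze$.
\end{lemma}

\begin{proof}
Call a block of either partition \emph{open} if it is not a union of blocks of the other. A block belonging to just one of $P,Q$ is either open, or is a union of at least two blocks of the other partition, which are then open. Thus each such block contains an open block. A non-empty set lies in at most one block of each partition, so there are at least $\ze$ open blocks. Exchanging $P$ and $Q$ if necessary, we may assume that $Q$ has at least $\ze$ open blocks.

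Join two distinct open blocks of $Q$ if some block of $P$ meets both. This graph has no isolated vertex. Divide it as in Lemma \ref{lem:Ore}, and choose $\ze$ distinct blocks $C_i$ from one part. For each $i$ there is a block of $P$ containing a point $x_i\in C_i$ and a point $y_i$ from a block in the other part. These pairs form a witness.
\end{proof}

\subsection{Extraction}

\begin{proof}[Proof of Lemma \ref{lem:ext}\textup{(i)}]
If $|W|=2$, take $Z=\{W\}$. Restriction to a witness of size $1$ produces the two members of $K_W$, which deals with $T\neq Z$. For $T=Z$, multiply on the left by a partition of rank $0$ with kernel $Z$.

Now let $W$ be infinite. By Lemma \ref{lem:witness} and symmetry, we may assume that $(P,Q)$ has a witness $(x_w,y_w)_{w\in W}$. Points not mentioned in the definitions below form singleton blocks.

\pfcase{Case 1} Suppose $|W|<\bb$. Given $T\in K_W$, let $\ga\in\M_{W,A}$ have the blocks
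\[
C\cup\{x_w':w\in C\}\quad(C\in T)\qquad\text{and}\qquad\{y_w':w\in W\}.
\]
In the product with $P$, every $w$ is connected through $x_w$ to the last of these blocks, so $\ga P=\{W\}$. The second witness condition gives $\ga Q=T$. Thus $Z=\{W\}$ works.

\pfcase{Case 2} Suppose $|W|\geq\bb$. Join distinct $v,w\in W$ if $y_v$ and $y_w$ lie together in a block of $P$ or in a block of $Q$. We claim that all components have size less than $\bb$. If $\bb=3$, the sets $\{x_w,y_w\}$ are distinct blocks of $P$, and each vertex has at most one neighbour. Otherwise, a block of $P$ contains $y_w$ for fewer than $\bb$ indices $w$, since it also contains the corresponding distinct points $x_w$. By regularity, a block of $Q$ likewise contains $y_w$ for fewer than $\bb$ indices. So all degrees are less than $\bb$, and the claim follows.

There are therefore $|W|$ components (regularity is used again when $|W|=\bb$). Keep one index from each, and re-index by $W$. On the points of this smaller witness, $P$ restricts to the pairs $\{x_w,y_w\}$ and $Q$ restricts to singletons. Given $T\in K_W$, let $\ga\in\M_{W,A}$ have the blocks
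\[
\{w,x_w'\}\quad(w\in W)\qquad\text{and}\qquad\{y_w':w\in C\}\quad(C\in T).
\]
Then $\ga P=T$ and $\ga Q=0_{W,\varnothing}$, so $Z=0_{W,\varnothing}$ works.
\end{proof}

Part (ii) follows by bending strands from one row to the other. This familiar operation in diagram categories normally requires $\oplus$, which a congruence need not respect. An infinite identity summand supplies the necessary strands.

\begin{lemma}\label{lem:bend}
Let $\ka$ be infinite, and let $Y\sub A\cup B'$ have size at most $\ka$. For $\al\in\M_{A,B}$, let $\al^Y$ be the partition obtained by moving each point of $Y$ to the opposite row, keeping the blocks unchanged. There are $\ga,\de$, independent of $\al$, such that $\ga(1_\ka\oplus\al)\de=1_\ka\oplus\al^Y$.
\end{lemma}

\begin{proof}
We may treat the two rows in succession, so by duality assume that $Y$ consists of lower points. Relabel $1_\ka\oplus\al$ as $1_\ka\oplus1_Y\oplus\al$. Its lower row now contains two copies of each $y\in Y$. Multiply on the right by the partial Brauer diagram that joins these two copies by an upper block, for each $y$, and is the identity on all other points. The result is $1_\ka\oplus\al^Y$.
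\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:ext}\textup{(ii)}]
Restrict to the points of a witness of size $\ze$, together with one upper and one lower point from each of $\ka$ common transversals. This gives a translate $\{1_\ka\oplus\al_1,1_\ka\oplus\be_1\}$, where $\al_1,\be_1$ involve at most $\ka$ points and $d(\al_1,\be_1)\geq\ze$. Use Lemma \ref{lem:bend} to move all these points to the upper row, obtaining $\{1_\ka\oplus P,1_\ka\oplus Q\}$ with $d(P,Q)\geq\ze$.

Apply part (i) with $W=\ze\cup\ze'$, adding the summand $1_\ka$ to the multipliers. We obtain the translate $\{1_\ka\oplus T,1_\ka\oplus Z\}$ for every $T\in K_W$. Finally move $\ze'$ to the lower row. Then $T$ becomes an arbitrary member of $\M_\ze$, and $Z$ becomes a fixed $z$ of rank at most $1$.
\end{proof}

\subsection{Separation}

The finite case is close to \cite[Subsection 5.3]{ER22}, from which we borrow the multiplier in the last step.

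\begin{proof}[Proof of Lemma \ref{lem:sep}\textup{(i)}]
Let $\al,\be\in\M_{A,B}$. Call a pair of $n$-element sets $U\sub A$, $V\sub B$ \emph{good} if the restriction of $\al$ to $U\cup V'$ has rank $n$. This means that $n$ transversals each contain one point of $U$ and one point of $V'$. Good pairs exist, and by inseparability $\be$ has the same good pairs.

An upper point lies in a transversal exactly when it belongs to $U$ for some good $(U,V)$. Distinct upper points $u,v$ lie in the same transversal exactly when there is a good $(U,V)$, with $u\in U$ and $v\notin U$, that remains good on replacing $u$ by $v$. Thus the transversals of $\al$ and $\be$ have the same upper parts, and dually the same lower parts. Write them as $A_i\cup B_i'$ and $A_i\cup B_{i\pi}'$ respectively, where $i\in I$ and $\pi\in\cS_I$. Comparing good pairs shows that $\pi$ preserves every $n$-element subset of $I$. Hence $|I|=n$ or $\pi$ is the identity.

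Since $\al\neq\be$, it now suffices to show that they have the same non-transversals. If not, then up to symmetry and duality there are points $x,y$ in one upper non-transversal of $\al$ but in different upper non-transversals of $\be$. Choose a good $(U,V)$ and $u\in U$. Let the non-singleton blocks of $\ga\in\M_{U,A}$ be
\[
\{u,x'\},\qquad\{y',u'\},\qquad\{v,v'\}\quad(v\in U\sm\{u\}).
\]
Then $\ga\al$ has rank $n$. However, $\{u\}$ is a block of $\ga\be$, which therefore has smaller rank. This contradicts inseparability.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:sep}\textup{(ii)}]
Choose $\eta$ transversals of $\al$, indexed by $I$, and points $u_i,v_i'$ in the $i$th, with $u_i$ upper and $v_i'$ lower. For $J\sub I$ let $\be_J$ be the restriction of $\be$ to $\{u_j,v_j':j\in J\}$. Inseparability gives
\begin{equation}\label{eq:J}
\rank(\be_J)=\eta\qquad\text{whenever }|J|=\eta.
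\end{equation}

Let $F$ be the set of $i$ for which $u_i$ and $v_i'$ lie in different blocks of $\be$. We claim that $|F|<\eta$. Otherwise $\be_F$ has $\eta$ blocks, by \eqref{eq:J}. Take these as vertices, with an arc from the block of $u_i$ to that of $v_i'$ for each $i\in F$. There are no loops or isolated vertices. Divide the vertices as in Lemma \ref{lem:Ore}. Every vertex lies on an arc between the parts, so there are $\eta$ such arcs, and $\eta$ of them have the same direction. If $J$ indexes the latter, then $\be_J$ has rank $0$, contradicting \eqref{eq:J}.

By the claim and \eqref{eq:J}, $\be_{I\sm F}$ has $\eta$ blocks, each a union of pairs $\{u_i,v_i'\}$. Choosing one pair from each block gives a set $J$ of size $\eta$ such that $\al$ and $\be$ both restrict to the partition with blocks $\{u_j,v_j'\}$ ($j\in J$).

Now suppose $d(\al,\be)\geq\eta$, and take a witness $(x_l,y_l)_{l\in L}$ of size $\eta$ for $(\al,\be)$ or $(\be,\al)$. For each $l$, exactly three blocks of $\al$ or $\be$ contain $x_l$ or $y_l$. Each of these meets $\{u_j,v_j'\}$ for at most one $j\in J$. Split $J$ into four sets of size $\eta$. For each $l$, the three blocks avoid all the pairs indexed by one of these four sets. Hence one of the four, say $J_1$, serves for a set $L_1$ of $\eta$ indices $l$.

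Restrict $\al$ and $\be$ to $\{u_j,v_j':j\in J_1\}\cup\{x_l,y_l:l\in L_1\}$. The restrictions have $\eta$ common transversals and are at distance at least $\eta$. Lemma \ref{lem:ext}(ii) gives the translate $\{1_\eta\oplus1_\eta,1_\eta\oplus z\}$, and a further restriction gives $\{1_\eta,z\}$. Since $\rank(z)\leq1$, this contradicts inseparability.
\end{proof}

\subsection{Factorisation}

The construction here adapts those of \cite[Subsections 6.4 and 6.6]{ER22}.

\begin{proof}[Proof of Lemma \ref{lem:fact}]
Write $\al=\al_0\oplus\al_1$ and $\be=\al_0\oplus\be_1$, where $\al_0$ consists of the common blocks, and $\al_1,\be_1$ are partitions of the remaining set $A_1\cup B_1'$. By Lemma \ref{lem:basic}(ii), $\al_0=\ga_01_\ka\de_0$ for some $\ga_0,\de_0$. So it suffices to exhibit $\{\al_1,\be_1\}$ as a translate of a suitable $\{\al_2,\be_2\}$.

If $\bb=3$, then $|A_1\cup B_1'|\leq2\,d(\al,\be)$, and we take $\al_2=\al_1$ and $\be_2=\be_1$. Otherwise let $U$ be the coarsest common refinement of the kernels of $\al_1,\be_1$, and $V$ that of their cokernels. Each has at most $d(\al,\be)^2$ members. Shrinking each member to a point turns $\al_1,\be_1$ into partitions $\al_2,\be_2\in\M_{U,V}$. Let $\ga_1\in\M_{A_1,U}$ join the points of each member of $U$ to the lower point representing that member, and define $\de_1\in\M_{V,B_1}$ dually. Then $\al_1=\ga_1\al_2\de_1$ and $\be_1=\ga_1\be_2\de_1$.
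\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\part{The congruence lattices}\label{part:II}

\section{Inclusions, meets and joins}\label{sect:order}

Let $\cU_\xi$ be the set consisting of the subgroups $N\unlhd\cS_n$ in (CT1), each taken together with its degree $n$, the reversals $\Psi$ in (CT2), and a symbol $\top$ for (CT3). Each $t\in\cU_\xi$ determines a value $\eta(t)$, with $\eta(\top)=\xi$. We denote the congruences in Theorem \ref{thm:main} by $\si(t,\lam,\rho)$.

Write $t\preceq t'$ if $\eta(t)\leq\eta(t')$ and, in addition,
\begin{itemize}
\item $t\sub t'$ when both are subgroups of the same $\cS_n$, and
\item $t(\ka)\leq t'(\ka)$ for all $\ka\in[\eta(t'),\xi)$ when both are reversals.
\end{itemize}

\begin{lemma}\label{lem:U}
The poset $\cU_\xi$ is a distributive lattice. It is also well quasi-ordered: all its antichains and strictly descending chains are finite.
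\end{lemma}

\begin{proof}
We argue as in \cite[Section 7]{ER22}. The subgroups form a well-ordered chain, the reversals lie above it, and $\top$ is greatest. Extend a reversal with domain $[\eta,\xi)$ by giving it the value $\xi$ on $[\aleph_0,\eta)$. This embeds the reversals in the poset of order-reversing maps $[\aleph_0,\xi)\to[1,\xi]$, with image closed under pointwise minimum and maximum. Distributivity follows. The second assertion follows from \cite[Proposition 7.6]{ER22}, which states that the order-reversing maps between two well-ordered chains are well quasi-ordered under the pointwise order.
\end{proof}

The set $\E_\xi$ is also a lattice. It consists of the interval $[{\sim_{\xi^\circ}},\nabla]$ of kernel equivalences, with a possibly empty chain of standard ones beneath it.

\begin{thm}\label{thm:order}
We have $\si(t,\lam,\rho)\sub\si(t',\lam',\rho')$ if and only if $t\preceq t'$, $\lam\sub\lam'$ and $\rho\sub\rho'$. The parameters of a congruence are therefore unique, and they embed $\Cong(I_\xi)$ as a sublattice of $\cU_\xi\times\E_\xi\times\E_\xi$.
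\end{thm}

\begin{proof}
Call the congruences $\si$ and $\si'$, and put $\eta=\eta(t)$ and $\eta'=\eta(t')$.

\pfitem{($\Rightarrow$)} Restriction to $D_0$ gives $\lam\sub\lam'$ and $\rho\sub\rho'$. Since $(\al,\wh\al)\in\si$ exactly when $\rank(\al)<\eta$, we have $\eta\leq\eta'$. If $t,t'\unlhd\cS_n$, restriction to $D_n$ gives $t\sub t'$. Finally, suppose $t,t'$ are reversals and $\ze=t'(\ka)<t(\ka)$. Take an element of $D_\ka$ and split $\ze$ of its transversals into their upper and lower parts, leaving $\ka$ intact. The two partitions are at distance $3\ze$, so are related by $\si$ but not by $\si'$, a contradiction.

\pfitem{($\Leftarrow$)} Let $(\al,\be)\in\si$ with $\al\neq\be$. In all cases $\ol\al\mathrel\lam\ol\be$ and $\ul\al\mathrel\rho\ul\be$; for pairs in $\mu_\Psi$ this uses Lemma \ref{lem:ineq}(i). So $(\al,\be)\in\si'$ if both lie in $I_{\eta'}$. Otherwise they have a common rank at least $\eta'$. Then $t,t'$ are either subgroups of the same $\cS_n$ or both reversals, and $t\preceq t'$ gives $(\al,\be)\in\si'$.

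\medskip
Lastly, the permissible triples are closed under coordinatewise meets and joins, because $t\mapsto\eta(t)^\circ$ carries meets and joins to minima and maxima.
\end{proof}

\begin{cor}
The congruence $\si(t,\lam,\rho)$ is preserved by the involution if and only if $\lam=\rho$.
\end{cor}

\begin{proof}
Its image under the involution is $\si(t,\rho,\lam)$.
\end{proof}

\section{Global properties}\label{sect:global}

\subsection{Extension of congruences}

\begin{thm}\label{thm:extend}
The congruence $\si(t,\lam,\rho)$ on $I_\xi$ is the restriction of a congruence on $\M(\sC)$ if and only if $\lam$ and $\rho$ are standard.
\end{thm}

\begin{proof}
We have $\M(\sC)=I_h$ and ${\sim_{h^\circ}}=\nabla$, so all members of $\E_h$ are standard. Restriction does not change $\lam$ and $\rho$, which proves necessity. For sufficiency we may assume $\xi<h$. Keep $\lam$ and $\rho$. If $t$ is a subgroup, keep it as well, and if it is a reversal, extend it by the value $1$ on $[\xi,h)$. If $t=\top$, replace it by the trivial subgroup of $\cS_\xi$ when $\xi$ is finite, and by the constant reversal $1$ on $[\xi,h)$ otherwise. Theorem \ref{thm:main} gives the required congruence on $I_h$.
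\end{proof}

\subsection{Distributivity and well quasi-orderedness}

Write $\Eq(\ka)$ for the lattice of equivalences on a set of size $\ka$.

\begin{lemma}\label{lem:count}
If $A$ is infinite and $\ze\leq|A|$ is a threshold, then $\sim_\ze$ has $2^{|A|}$ classes on $K_A$.
\end{lemma}

\begin{proof}
There are at most $2^{|A|}$ partitions of $A$. Divide $A$ into $|A|$ pieces of size $|A|$, and fix a partition of each piece into pairs. For every set of pieces, form the partition that uses the pairs on those pieces and singletons elsewhere. This gives $2^{|A|}$ members of $K_A$ at mutual distance $|A|$.
\end{proof}

\begin{thm}\label{thm:dichotomy}
\leavevmode
\begin{thmenum}
\item Suppose $\xi\geq3$ and every infinite object has size less than $\xi$. Then every congruence on $I_\xi$ extends to $\M(\sC)$, and $\Cong(I_\xi)$ is distributive and well quasi-ordered.
\item Suppose some infinite object $A$ has size at least $\xi$. Then $\Cong(I_\xi)$ has an interval isomorphic to $\Eq(2^{|A|})$. It satisfies no non-trivial lattice identity and is not well quasi-ordered, and some of its members do not extend to $\M(\sC)$.
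\end{thmenum}
\end{thm}

\begin{proof}
(i) Here ${\sim_{\xi^\circ}}=\nabla$, so $\E_\xi$ is the well-ordered chain of standard equivalences. Apply Theorems \ref{thm:order} and \ref{thm:extend} and Lemma \ref{lem:U}, recalling that a finite product of well quasi-ordered sets is well quasi-ordered \cite{Higman}.

\pfitem{(ii)} Consider the congruences $\si(\top,\lam,\nabla)$ for which $\lam_B$ is universal whenever $B\neq A$. They form an interval, in which $\lam_A$ ranges over all equivalences containing $\sim_{\xi^\circ}$. As $\xi^\circ\leq|A|$, Lemma \ref{lem:count} identifies this interval with $\Eq(2^{|A|})$. Its atoms form an infinite antichain. It contains a copy of $\Eq(m)$ for every finite $m$, and no non-trivial lattice identity holds in all of these \cite{Sachs}. By Theorem \ref{thm:extend} its extendable members form a chain, so they do not exhaust it.
\end{proof}

\subsection{Proper ideals of the monoids}

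For $\sC=\{X\}$ we now write $I_\xi(\M_X)$ for $I_\xi$.

\begin{cor}
If $X$ is infinite, each proper ideal of $\M_X$ has exactly $2^{2^{|X|}}$ congruences. At most $|X|$ of them extend to $\M_X$.
\end{cor}

\begin{proof}
The first assertion follows from $|\M_X|=2^{|X|}$ and Theorem \ref{thm:dichotomy}(ii). A reversal takes finitely many values, so it is specified by finitely many cardinals. There are at most $|X|$ cardinals in $[0,|X|^+]$, and the second assertion follows from Theorem \ref{thm:extend}.
\end{proof}

\begin{thm}\label{thm:iso}
Let $X,Y$ be infinite sets, and let $1\leq\xi\leq\min(|X|,|Y|)$. Let $\M$ and $\M'$ correspond to any two permitted values of $\bb$, possibly equal. Then
\[
\Cong(I_\xi(\M_X))\cong\Cong(I_\xi(\M'_Y))\iff2^{|X|}=2^{|Y|}.
\]
\end{thm}

\begin{proof}
The relations $\sim_\ze$ with $\ze\leq\xi^\circ$ are distinct on $K_X$, since a partition with $\ze$ pairs and otherwise singletons is at distance $3\ze$ from $0_{X,\varnothing}$. Thus $\E_\xi$ consists of a chain indexed by the thresholds below $\xi^\circ$, followed by a copy of $\Eq(2^{|X|})$. If $2^{|X|}=2^{|Y|}$, the two lattices $\E_\xi$ are therefore isomorphic by a map matching the relations $\sim_\ze$ for $\ze\leq\xi^\circ$. Since $\cU_\xi$ depends only on $\xi$, Theorem \ref{thm:order} gives an isomorphism of congruence lattices.

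For the converse we show that $\Cong(I_\xi(\M_X))$ has exactly $2^{|X|}$ compact elements. These are the finitely generated congruences, so there are at most that many. Choose representatives $P_i$ for the $\sim_{\xi^\circ}$-classes, one of them being $P_0$. For $i\neq0$, let $\lam_i$ merge just the classes of $P_0$ and $P_i$. Among the pairs $(P_0P_0^*,P_jP_0^*)$ with $j\neq0$, the congruence $\si(\top,\lam_i,\nabla)$ contains only the one with $j=i$. So these pairs generate $2^{|X|}$ distinct principal congruences.
\end{proof}

\begin{rem}
In particular, corresponding proper ideals of $\cP_X$ and $\PB_X$ have isomorphic congruence lattices. For the whole monoids, restriction is an isomorphism \cite[Corollary 8.2]{ER22}, but for proper ideals it is not even injective. Indeed, the $\sim_{\xi^\circ}$-class of the one-block partition contains no partial Brauer kernel. If $\lam$ separates this class from all the rest and has no further classes, then $\si(\top,\lam,\nabla)$ restricts to the universal congruence.

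Also, whether $I_3(\cP_{\aleph_0})$ and $I_3(\cP_{\aleph_1})$ have isomorphic congruence lattices is independent of ZFC, since the equation $2^{\aleph_0}=2^{\aleph_1}$ is \cite{Jech}.
\end{rem}

\section{Block bijections}\label{sect:J}

A \emph{block bijection} is a partition all of whose blocks are transversals. The block bijections in $\cP_X$ form the dual symmetric inverse monoid $\J_X$ of FitzGerald and Leech \cite{FL}; for its congruences when $X$ is finite, see \cite{KM}. We finish by adapting our argument to this setting.

Assume that all objects are non-empty, take $\bb$ so large that $\M(\sC)=\cP(\sC)$, and let $\J(\sC)$ be the subcategory of block bijections. The one-block partitions $z_{A,B}$ act as zeros in it, and we write $z_A=z_{A,A}$.

Restriction is no longer available, and we use \emph{contraction} instead. Suppose the blocks of a block bijection $\al$ are grouped into non-empty classes with unions $C_i$ ($i\in I$). Let $\ga$ join $i$ to the upper part of $C_i$, and let $\de$ join the lower part of $C_i$ to $i'$. Then $\ga,\de$ are block bijections and $\ga\al\de=1_I$. The factors in Lemma \ref{lem:basic}(ii) are also block bijections when $\al$ is. Hence the ideals of $\J(\sC)$ are the sets $J_\xi=I_\xi\cap\J(\sC)$ for $\xi\in[2,h]$.

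\begin{thm}\label{thm:J}
The congruences on $J_\xi$ are exactly the restrictions of the congruences $\si(t,\nabla,\nabla)$, for $t\in\cU_\xi$ with $\eta(t)\geq2$, and inclusion between them is given by $\preceq$. Consequently $\Cong(J_\xi)$ is distributive and well quasi-ordered, and all its members extend to $\J(\sC)$.
\end{thm}

The monoid $\J_X$ itself is the case $\sC=\{X\}$, $\xi=|X|^+$.

\begin{proof}
The restrictions are congruences by Proposition \ref{prop:stage1}. Inclusion between them implies $t\preceq t'$ as in Theorem \ref{thm:order}, with two changes: use $z_{A,B}$ in place of $\wh\al$, and obtain distance $3\ze$ by merging $\ze$ disjoint pairs of blocks. The last sentence will follow from Lemma \ref{lem:U} and Theorem \ref{thm:extend}.

Now let $\si$ be a congruence on $J_\xi$. From here on all rows are non-empty and all multipliers are block bijections. With this convention define $\approx$ and inseparability as before, so that \eqref{eq:transfer} holds. Let $\eta$ be the least $\ka\in[1,\xi)$ with $1_\ka\not\approx z_\ka$, or $\xi$ if there is none. Then $\eta\geq2$. Factoring through the rank shows that every element of $J_\eta$ is $\si$-related to the parallel zero. This settles the case $\eta=\xi$, so assume $\eta<\xi$. A relation $1_\eta\approx\theta$ with $\rank(\theta)<\eta$ is impossible, as it would give $1_\eta\approx z_\eta$. By contraction, $\si$-related elements are therefore $\eta$-inseparable.

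\pfcase{Case 1} Suppose $\eta=n$ is finite. Let $(\al,\be)\in\si$, with $\al\neq\be$ and $\rank(\al)\geq n$. Consider pairs $(P,Q)$ of partitions of the two rows into $n$ blocks each. Shrinking the blocks of $P$ and $Q$ to points is a translation. It sends $\al$ to an element of rank $n$ exactly when $P$ and $Q$ come from one grouping of the blocks of $\al$ into $n$ classes. By inseparability, the same pairs $(P,Q)$ arise in this way for $\al$ and for $\be$.

Since $n\geq2$, the coarsest common refinement of all the $P$ that arise is $\ol\al$. So $\ol\al=\ol\be$, and dually $\ul\al=\ul\be$. Write the blocks of $\al$ and $\be$ as $A_i\cup B_i'$ and $A_i\cup B_{i\pi}'$ ($i\in I$). Then $\pi$ preserves every partition of $I$ into $n$ classes. If $|I|>n$, the partitions with $n-1$ singleton classes show that $\pi$ preserves every $(n-1)$-element set, forcing $\al=\be$. Hence $|I|=n$ and $(\al,\be)\in\nu_{\cS_n}$. The proof of Proposition \ref{prop:CT1} now applies unchanged.

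\pfcase{Case 2} Suppose $\eta$ is infinite. We first show that if $\ze\leq d(\al,\be)$ is a threshold, then $\{\al,\be\}$ has a translate
\begin{equation}\label{eq:Jext}
\{1_{\ze+1},\theta\}\quad\text{with }\rank(\theta)\leq2,\quad\text{and with $\theta=z_{\ze+1}$ if $\al,\be$ have a common block.}
\end{equation}
By Lemma \ref{lem:witness} and symmetry, take a witness $(x_i,y_i)_{i\in I}$ of size $\ze$ for $(\al,\be)$, where $0\notin I$. Passing to a subfamily of the same size and using duality, we may assume that all $x_i$ are upper points. Let $C_i$ be the $\be$-block of $x_i$, and let $C_0$ be the union of the other blocks of $\be$; it contains every $y_i$. The corresponding contraction sends $\be$ to $1_{I\cup\{0\}}$. It sends $\al$ to a block bijection $\theta$ in which each upper point lies in the block of $0$ or of $0'$, so $\rank(\theta)\leq2$. A common block of $\al$ and $\be$ lies in $C_0$, and joins $0$ to $0'$. This proves \eqref{eq:Jext}.

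By \eqref{eq:Jext} and inseparability, $\si$-related elements are at distance less than $\eta$. For $\ka\in[\eta,\xi)$ and $\chi\leq\eta$, let $E(\ka,\chi)$ now mean $1_\ka\oplus1_{\chi+1}\approx1_\ka\oplus z_{\chi+1}$. It holds for $\chi=0$, and by contraction it persists when either argument is decreased. It fails for $\chi=\eta$, since contracting $1_\ka$ to a single block would relate $1_\eta$ to an element of rank $2$. Also $E(\ka,1)$ implies $E(\ka,m)$ for finite $m$, because $1_\ka\oplus z_{m+1}$ is a product of $m$ relabelled copies of $1_\ka\oplus z_2$. So we obtain a reversal $\Psi$ as before.

Let $\al\neq\be$ be parallel, with $\rank(\al)=\ka\geq\eta$. If $(\al,\be)\in\si$, then both have rank $\ka$ and there are $\ka$ common blocks. Contract all but one of these to $1_\ka$, and apply \eqref{eq:Jext} to what remains. This gives $E(\ka,\ze)$ for every threshold $\ze\leq d(\al,\be)$, whence $d(\al,\be)<\Psi(\ka)$.

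Conversely, suppose $d(\al,\be)<\Psi(\ka)$. The construction by common refinements in the proof of Lemma \ref{lem:fact} produces only block bijections, and gives $1\leq|U|,|V|<\Psi(\ka)$. Then
\[
1_\ka\oplus\al_2\approx1_\ka\oplus z_U\al_2z_V=1_\ka\oplus z_{U,V},
\]
and likewise for $\be_2$. Hence $(\al,\be)\in\si$, and $\si$ is the restriction of $\si(\Psi,\nabla,\nabla)$.
\end{proof}

\end{document}
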